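\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\vol}{vol}

\title[Globalization over function fields]{A short proof of the Gan--Lomel\'i globalization theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over a global function field, Gan and Lomel\'i globalized supercuspidal representations while preserving distinction by a unipotent subgroup and controlling every other local component. We give a simpler proof, which treats all reductive groups at once. The period of a Poincar\'e series contains only finitely many unwanted terms, and each of them is removed by reduction modulo a place of its own. As a complement, we show that a single auxiliary place is enough.
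\end{abstract}

\maketitle

\section{\bf Statement of Results}

The purpose of this note is to give a short proof of the following theorem of Gan and Lomel\'i \cite[Theorem 1.1]{GL}.

\begin{thm}\label{T:main}
Let $k$ be a global function field of characteristic $p$, with adele ring $\A$. Fix:
\begin{itemize}
\item a finite set $S_0\neq\emptyset$ of places of $k$;
\item a connected reductive $k$-group $H$, with connected center $Z$ and derived group $H'$;
\item a smooth connected $k$-split unipotent subgroup $N$ of $H$;
\item a unitary character $\chi$ of $N(\A)$ trivial on $N(k)$, and a character $\omega$ of $Z(k)\backslash Z(\A)$;
\item for each $v\in S_0$, an irreducible supercuspidal representation $\pi_v$ of $H(k_v)$ with
\[ \Hom_{Z(k_v)N(k_v)}(\pi_v,\omega_v\otimes\chi_v)\neq0. \]
\end{itemize}
Then $H(\A)$ has an irreducible cuspidal automorphic representation $\Pi$ such that:
\begin{itemize}
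\item[(i)] $\Pi_v\cong\pi_v$ for $v\in S_0$;
\item[(ii)] for each $v\notin S_0$, $\Pi_v$ is a constituent of a principal series induced from a minimal parabolic subgroup of $H(k_v)$, and the restriction to $H'(k_v)$ of this principal series (hence of $\Pi_v$) has depth $0$;
\item[(iii)] $Z(\A)$ acts on $\Pi$ by $\omega$, and the period
\[ W(\phi)=\int_{N(k)\backslash N(\A)}\phi(n)\chi(n)^{-1}\,dn \]
does not vanish identically on $\Pi$.
\end{itemize}
\end{thm}

Some comments on the statement:
\begin{itemize}
\item[-] Both $N$ and $\chi$ may be trivial, $\omega$ need not be unitary, and there is no restriction on $p$.
\item[-] We give $Z$ its reduced structure, so that it is a torus. This does not change its points over $k$, $k_v$ or $\A$.
\item[-] A smooth representation is said to have depth $0$ if all its irreducible subquotients do.
\end{itemize}
\vskip 5pt

Globalization by Poincar\'e series goes back to Henniart \cite[Appendice 1]{H}. It was adapted to generic representations by Vign\'eras \cite{V} and Shahidi \cite{Sh}, and to more general periods by Prasad and Schulze-Pillot \cite{PSP}. In this method, unwanted terms are removed by shrinking the test function at an auxiliary place, at the price of losing control of $\Pi$ there. For $\mathrm{GL}_n$ over $\mathbb F_q(t)$, Henniart and Lomel\'i \cite[Theorem 3.3]{HL} avoided this loss by putting opposite Iwahori conditions at two places. Lomel\'i \cite[Lemma 3.1]{L} has a version for quasi-split groups, which preserves genericity and uses one auxiliary place.

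The proof of the general theorem in \cite[\S2]{GL} also uses opposite Iwahori conditions. It embeds $H$ in $\mathrm{GL}_n$ over a splitting field, compatibly with two opposite Borel subgroups, and bounds the poles of the matrix entries. The product formula is then applied twice, the second time in coordinates adapted to $N$. The split semisimple, semisimple and reductive cases are treated in turn.

Our observation is that the Iwahori conditions at different places need not be related to one another. The unwanted terms are finite in number, so they can be removed one at a time, and removing a single term is an elementary question about a finite group (Lemma \ref{L:key}). No matrix embedding, splitting field, estimate of poles or division into cases is needed.

The framework around this observation is inherited from the works above. In particular, the use of opposite Borel subgroups comes from \cite{HL,GL}. From \cite{GL} we also take the unfolding of the period, the contracted pro-$p$ Iwahori subgroup of $H'$ in Lemma \ref{L:adapted}, and the final appeal to Moy--Prasad theory.
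\vskip 5pt

The proof in \S\ref{S:main} does not bound the number of auxiliary places, and Theorem \ref{T:main} asks for no such bound. The construction of \cite{GL} needs only two. In \S\ref{S:one} we add a short count showing that one suffices in general, as it does in the setting of \cite{L}.

\begin{thm}\label{T:one}
Let $S\supset S_0$ be a finite set of places outside which $H,Z,N,\chi,\omega$ are unramified, in the sense of \S\ref{SS:prelim}. For all but finitely many places $w$, one can choose $\Pi$ in Theorem \ref{T:main} so that $\Pi_v$ is unramified for every $v\notin S\cup\{w\}$.
\end{thm}

\section{\bf Proof of Theorem \ref{T:main}}\label{S:main}

Write $\cO_v$ and $\kappa_v$ for the ring of integers and the residue field of $k_v$. We have $N\subset H'$, and $R=Z\times N$ is a closed subgroup of $H$. Let $\theta=\omega\otimes\chi$, a character of $R(\A)$. By a \emph{pro-$p$ Iwahori subgroup} we mean the pro-$p$ radical of an Iwahori subgroup.

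\subsection{\bf Preliminaries.}\label{SS:prelim}
Besides the basic theory of reductive groups and their smooth representations, we use four standard facts.

\begin{itemize}
\item[(A)] Being $k$-split, $N$ lies in the unipotent radical $V$ of a parabolic $k$-subgroup of $H$ \cite[Theorem C.3.8]{CGP}. Evaluating at a uniformizer a cocharacter that defines this parabolic subgroup, we get $t\in H(k_v)$ normalizing $V(k_v)$ such that $t^mxt^{-m}\to1$ as $m\to\infty$, uniformly on compact subsets of $V(k_v)$. In particular, every compact subset of $N(k_v)$ lies in a compact open subgroup of $N(k_v)$.
\vskip 3pt

\item[(B)] Let $G$ be a connected reductive group over a finite field $\kappa$ of characteristic $p$. The Sylow $p$-subgroups of $G(\kappa)$ are the groups $U(\kappa)$, where $U$ is the unipotent radical of a Borel $\kappa$-subgroup. Each Borel $\kappa$-subgroup has an opposite defined over $\kappa$. See \cite[Chapter 3]{DM}.
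\vskip 3pt

\item[(C)] Let $\mathcal A_0(\omega)$ be the space of functions on $H(k)\backslash H(\A)$ which are right invariant under an open subgroup, transform by $\omega$ under $Z(\A)$, and have zero constant term along every proper parabolic $k$-subgroup. For unitary $\omega$, it is a direct sum of irreducible admissible representations of $H(\A)$ \cite[\S5]{BJ}.
\vskip 3pt

\item[(D)] Let $G$ be a connected reductive group over a non-archimedean local field $F$, and $J\subset G(F)$ a pro-$p$ Iwahori subgroup. Let $MU$ be a minimal parabolic subgroup, where $M$ is the centralizer of a maximal split torus whose apartment contains the chamber of $J$. Then $J_M=J\cap M(F)$ is the pro-$p$ radical of the unique parahoric subgroup of $M(F)$. For any irreducible smooth representation $\rho$ of $G(F)$, the projection to the Jacquet module gives an isomorphism $\rho^J\cong(\rho_U)^{J_M}$ \cite[\S6, Proposition 6.7]{MP}. Moreover, parabolic induction preserves depth \cite[Theorem 5.2]{MP}.
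\end{itemize}
\vskip 5pt

We may assume that $\omega$ is unitary. Indeed, $|\omega|$ is a product of real powers of absolute values of $k$-rational characters of $Z$, and each such character has a positive power that extends to $H$. So $|\omega|$ extends to a character $\nu:H(\A)\to\R_{>0}$ trivial on $H(k)$ and $H'(\A)$. We twist the data by $\nu^{-1}$, and the resulting $\Pi$ by $\nu$.

By spreading out, we can fix a finite set $S\supset S_0$ outside which the data are \emph{unramified}, meaning that:
\begin{itemize}
\item $H$ extends to a reductive group scheme over the ring $\cO_S$ of $S$-integers, and $R=Z\times N$ extends to a closed subgroup scheme, with $Z$ central and $N$ having unipotent fibres;
\item $\theta_v$ is trivial on $R(\cO_v)=R(k_v)\cap H(\cO_v)$ for all $v\notin S$.
\end{itemize}
Let $v\notin S$, and let $U$ be the unipotent radical of a Borel $\kappa_v$-subgroup of $H_{\kappa_v}$. We write $I_v(U)$ for the preimage of $U(\kappa_v)$ in $H(\cO_v)$. Its intersection with $H'(k_v)$ is a pro-$p$ Iwahori subgroup of $H'(k_v)$ \cite[\S3.7]{T}.

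\subsection{\bf The key lemma.}
The following lemma removes one unwanted term.

\begin{lemma}\label{L:key}
Let $\gamma\in H(k)$ with $\gamma\notin R(k)$. For all but finitely many $v\notin S$, one can choose $U$ so that $\gamma\notin I_v(U)\,R(k_v)$.
\end{lemma}

\begin{proof}
Some $a\in\cO_S[H]$ in the ideal of $R$ has $a(\gamma)\neq0$. For almost all $v$, the element $\gamma$ is integral and $a(\gamma)$ is a unit, so the reduction $\bar\gamma\in H(\kappa_v)$ is not in $R(\kappa_v)$.

Since $N(\kappa_v)$ is a $p$-group and $Z$ is central, (B) gives a Borel $\kappa_v$-subgroup $B$ with $R(\kappa_v)\subset B(\kappa_v)$. If $\bar\gamma\notin B(\kappa_v)$, let $U$ be the unipotent radical of $B$. If $\bar\gamma\in B(\kappa_v)$, let $U$ be the unipotent radical of an opposite Borel subgroup, so that $U\cap B=1$. In both cases
\[ \bar\gamma\notin U(\kappa_v)R(\kappa_v). \]
If we had $\gamma=ir$ with $i\in I_v(U)$ and $r\in R(k_v)$, then $r$ would lie in $R(k_v)\cap H(\cO_v)=R(\cO_v)$, and reduction would give a contradiction.
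\end{proof}

\subsection{\bf Local data.}
For $v\notin S_0$, call a compact open neighbourhood $C_v$ of $1$ in $H(k_v)$ \emph{adapted} if
\begin{itemize}
\item $C_vJ_v=C_v$ for some pro-$p$ Iwahori subgroup $J_v$ of $H'(k_v)$, and
\item $\theta_v=1$ on $C_v\cap R(k_v)$.
\end{itemize}
For $v\notin S$, the group $H(\cO_v)$ and all the groups $I_v(U)$ are adapted.

\begin{lemma}\label{L:adapted}
An adapted set exists at every $v\notin S_0$.
\end{lemma}

\begin{proof}
Let $J_0$ be a pro-$p$ Iwahori subgroup of $H'(k_v)$, and put $J=t^mJ_0t^{-m}$ with $t$ as in (A). Then $J\cap N(k_v)\subset t^m(J_0\cap V(k_v))t^{-m}$. So we can fix $m$ large enough that $\chi_v$ is trivial on $J\cap N(k_v)$.

Suppose that $zn\in J$, with $z\in Z(k_v)$ and $n\in N(k_v)$. Then $z$ lies in the finite group $Z(k_v)\cap H'(k_v)$, and its order is prime to $p$ because $Z$ is a torus in characteristic $p$. The order of $n$ is a power of $p$. Hence $z$ is a power of $zn$, so it lies in the pro-$p$ group $J$ and must be $1$.

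Thus $J$ does not meet the closed set $X=\{r\in R(k_v):\theta_v(r)\neq1\}$. As $J$ is compact, $XJ$ is closed, and it does not contain $1$. Choose a compact open subgroup $L$ of $H(k_v)$ disjoint from $XJ$. Then $LJ$ is adapted.
\end{proof}

The factor $L$ is there to ensure openness: $Z(k_v)J$ need not be open in $H(k_v)$, as the example $H=\mathrm{GL}_p$ shows.
\vskip 5pt

For $v\in S_0$, the group $Z(k_v)$ acts on $\pi_v$ by the unitary character $\omega_v$. So $\pi_v$ has an invariant inner product, and its matrix coefficients are compactly supported modulo $Z(k_v)$. The next lemma is a standard positivity argument.

\begin{lemma}\label{L:coeff}
For $v\in S_0$, there is $e_v\in\pi_v$ such that $f_v(h)=(\pi_v(h)e_v,e_v)$ satisfies
\[ \int_{N(k_v)}f_v(n)\chi_v(n)^{-1}\,dn>0. \]
\end{lemma}

\begin{proof}
Choose $\ell\in\Hom_{N(k_v)}(\pi_v,\chi_v)$ and $e_v$ with $\ell(e_v)\neq0$. Since $Z(k_v)\times N(k_v)$ is closed in $H(k_v)$, the restriction of $f_v$ to $N(k_v)$ has compact support. By (A), this support lies in a compact open subgroup $N_0$. The operator
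\[ E=\vol(N_0)^{-1}\int_{N_0}\chi_v(n)^{-1}\pi_v(n)\,dn \]
is an orthogonal projection, so the integral in the lemma equals $\vol(N_0)\|Ee_v\|^2$. Finally $Ee_v\neq0$, because $\ell(Ee_v)=\ell(e_v)$.
\end{proof}

\subsection{\bf The test function.}\label{SS:test}
For $v\in S_0$, take $f_v$ as in Lemma \ref{L:coeff} and a compact set $C_v$ such that $f_v$ is supported in $Z(k_v)C_v$. At the other places of $S$, take an adapted set $C_v$. For $v\notin S$, start with $C_v=H(\cO_v)$. Put $C=\prod_vC_v$. Since $N(k)\backslash N(\A)$ is compact, there is a compact set $\Omega\subset N(\A)$ with $N(\A)=N(k)\Omega$.

For any compact $D\subset H(\A)$,
\begin{equation}\label{E:finite}
Z(k)\backslash\bigl(H(k)\cap Z(\A)D\bigr)\quad\text{is finite,}
\end{equation}
because it injects into the intersection of the discrete subgroup $(H/Z)(k)$ with a compact subset of $(H/Z)(\A)$. Let $\gamma_1,\dots,\gamma_m$ represent the $Z(k)$-cosets in $H(k)\cap Z(\A)C\Omega^{-1}$ that lie outside $R(k)$. Lemma \ref{L:key} gives distinct places $w_1,\dots,w_m\notin S$ and groups $U_i$ with
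\[ \gamma_i\notin I_{w_i}(U_i)\,R(k_{w_i}). \]
Now \emph{replace $C_{w_i}$ by $I_{w_i}(U_i)$ for each $i$}, and keep the name $C$ for the product. The sets $C_v$ with $v\notin S_0$ are still adapted. Since $C$ has shrunk, no new coset appears in $H(k)\cap Z(\A)C\Omega^{-1}$, while the coset of $\gamma_i$ is excluded by its component at $w_i$. Therefore
\begin{equation}\label{E:support}
H(k)\cap Z(\A)C\Omega^{-1}\subset R(k).
\end{equation}

Normalize Haar measures so that $Z(\cO_v)$ and $N(\cO_v)$ have volume $1$ for $v\notin S$. For $v\notin S_0$, set
\[ f_v(h)=\int_{Z(k_v)}1_{C_v}(zh)\,\omega_v(z)^{-1}\,dz. \]
As $C_v$ is adapted, $f_v$ is right invariant under a pro-$p$ Iwahori subgroup $J_v$ of $H'(k_v)$, and
\begin{equation}\label{E:local}
\int_{N(k_v)}f_v(n)\chi_v(n)^{-1}\,dn=\vol\bigl(C_v\cap R(k_v)\bigr)>0.
\end{equation}
For almost all $v$, this volume is $1$ and $f_v=1$ on $H(\cO_v)$. The function $f=\prod_vf_v$ is right invariant under an open subgroup of $H(\A)$, transforms by $\omega$ under $Z(\A)$, and is supported in $Z(\A)C$.

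\subsection{\bf The Poincar\'e series.}
Put
\[ \phi(h)=\sum_{\gamma\in Z(k)\backslash H(k)}f(\gamma h). \]
By \eqref{E:finite}, only finitely many terms contribute as $h$ ranges over a compact set. If $U_Q$ is the unipotent radical of a proper parabolic $k$-subgroup $Q$, the constant term of $\phi$ along $Q$ unfolds to
\[ \sum_{\gamma\in Z(k)\backslash H(k)/U_Q(k)}\ \int_{U_Q(\A)}f(\gamma uh)\,du. \]
Each integral vanishes, since at a place $v\in S_0$ it involves the integral of a supercuspidal matrix coefficient over $U_Q(k_v)$. Hence $\phi\in\mathcal A_0(\omega)$.

By \eqref{E:support}, we have $\phi(n)=\sum_{\delta\in N(k)}f(\delta n)$ for $n\in\Omega$. Both sides are left $N(k)$-invariant, so this holds on all of $N(\A)$. Lemma \ref{L:coeff} and \eqref{E:local} now give
\[ W(\phi)=\int_{N(\A)}f(n)\chi(n)^{-1}\,dn=\prod_v\int_{N(k_v)}f_v(n)\chi_v(n)^{-1}\,dn>0. \]

Decompose $\mathcal A_0(\omega)$ as in (C). For some irreducible summand $\Pi$, the component $\phi_\Pi$ of $\phi$ satisfies $W(\phi_\Pi)\neq0$. This proves (iii).

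Let $v\in S_0$. Replacing $f_v$ by $h\mapsto(\pi_v(h)e,e_v)$ in the definition of $\phi$, with $e\in\pi_v$ variable, gives an $H(k_v)$-equivariant map $\pi_v\to\mathcal A_0(\omega)$. Its projection to $\Pi$ sends $e_v$ to $\phi_\Pi\neq0$. Hence $\Pi_v\cong\pi_v$, which proves (i).

\subsection{\bf The components outside $S_0$.}
Let $v\notin S_0$, and write $F=k_v$ and $J=J_v$. The vector $\phi_\Pi$ is fixed by $J$, so $\Pi_v^J\neq0$. It is standard that this implies (ii). We give the details because $J$ is an open subgroup of $H'(F)$ rather than of $H(F)$.

Choose a minimal parabolic subgroup $P'=M'U$ of $H'_F$ as in (D). Let $P=MU$ be the corresponding minimal parabolic subgroup of $H_F$, so that $M'=M\cap H'$. By its description in (D), the group $J_{M'}$ is normal in $M(F)$.

The $H'(F)$-module generated by a nonzero vector of $\Pi_v^J$ has an irreducible quotient $\rho$, and $\rho^J\neq0$. By (D) and the exactness of the functor $\rho\mapsto(\rho_U)^{J_{M'}}$, the Jacquet module $(\Pi_v)_U$ has nonzero $J_{M'}$-invariants. These form a direct summand of the finitely generated $M(F)$-module $(\Pi_v)_U$, so they have an irreducible quotient $\sigma$. By Frobenius reciprocity,
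\[ \Pi_v\hookrightarrow\Ind_{P(F)}^{H(F)}\sigma\qquad\text{(unnormalized induction).} \]
Since $H(F)=P(F)H'(F)$, this principal series restricts to $\Ind_{P'(F)}^{H'(F)}(\sigma|_{M'(F)})$. The representation $\sigma$ is trivial on $J_{M'}$, and it is finite-dimensional because $M(F)$ is compact modulo its center. So the restriction has depth $0$ by (D). This proves (ii), and with it Theorem \ref{T:main}. \qed

\section{\bf Proof of Theorem \ref{T:one}}\label{S:one}

We show that, over a large residue field, most choices of $U$ work in Lemma \ref{L:key}. Let $w\notin S$ and $q=|\kappa_w|$. By (B), choose a Borel $\kappa_w$-subgroup $B=TU$ of $H_{\kappa_w}$ with $N(\kappa_w)\subset U(\kappa_w)$, and let $TU^-$ be its opposite. In the next lemma and its proof, we identify groups with their sets of $\kappa_w$-points.

\begin{lemma}\label{L:count}
Let $g\in H$ with $g\notin R$. The proportion of $u\in U$ for which $g\in(u^{-1}U^-u)R$ is at most $4/(q-1)$.
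\end{lemma}

\begin{proof}
If $g\in B$, there is no such $u$, since $R\subset B$ and $B\cap u^{-1}U^-u=1$. Otherwise, the Bruhat decomposition gives $g=u_1su_2$, where $u_1,u_2\in U$ and $s\notin T$ normalizes the maximal split subtorus $A$ of $T$. As $R\subset ZU$, every $u$ in question satisfies $uu_1\in Y$, where
\[ Y=\{y\in U: ys\in U^-ZU\}. \]

Choose a root $\alpha$ of $A$ with $s\alpha\neq\alpha$. These two roots have the same length, so
\[ d=2-\langle s\alpha,\alpha^\vee\rangle\in\{1,2,3,4\}. \]
Let $c\in\kappa_w^\times$ act on $U$ through conjugation by $t=\alpha^\vee(c)$. Suppose that both $y$ and $tyt^{-1}$ lie in $Y$. We have
\[ tyt^{-1}s=t\,(ys)\,(s^{-1}t^{-1}s). \]
Comparing $T$-components in the big cell $U^-TU$ gives $t\cdot s^{-1}t^{-1}s\in Z$. Applying $\alpha$, we get $c^d=1$. So any given element of $U$ is moved into $Y$ by at most four values of $c$. Counting the pairs $(c,x)\in\kappa_w^\times\times U$ with $c\cdot x\in Y$ gives $(q-1)|Y|\le4|U|$.
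\end{proof}

Let $\gamma_1,\dots,\gamma_m$ be as in \S\ref{SS:test}. For almost all $w$, we have $q>4m+1$, and each $\gamma_i$ is integral at $w$ with reduction outside $R(\kappa_w)$. By Lemma \ref{L:count}, there is then a single conjugate $U^*=u^{-1}U^-u$ with $\bar\gamma_i\notin U^*(\kappa_w)R(\kappa_w)$ for all $i$. As in Lemma \ref{L:key}, it follows that $\gamma_i\notin I_w(U^*)R(k_w)$ for all $i$.

Hence \eqref{E:support} holds after replacing only $C_w$ by $I_w(U^*)$. The rest of \S\ref{S:main} applies unchanged, and $\phi_\Pi$ is now fixed by $H(\cO_v)$ for every $v\notin S\cup\{w\}$. The twist by $\nu$ preserves this property, since $\nu$ is trivial on compact subgroups. \qed

\begin{thebibliography}{CGP}

\bibitem[BJ]{BJ} A. Borel and H. Jacquet, \emph{Automorphic forms and automorphic representations}, Proc. Sympos. Pure Math. 33, Part 1, Amer. Math. Soc., 1979, 189--207.

\bibitem[CGP]{CGP} B. Conrad, O. Gabber and G. Prasad, \emph{Pseudo-reductive groups}, 2nd ed., Cambridge Univ. Press, 2015.

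\bibitem[DM]{DM} F. Digne and J. Michel, \emph{Representations of finite groups of Lie type}, London Math. Soc. Student Texts 21, Cambridge Univ. Press, 1991.

\bibitem[GL]{GL} W. T. Gan and L. Lomel\'i, \emph{Globalization of supercuspidal representations over function fields and applications}, J. Eur. Math. Soc. 20 (2018), 2813--2858; arXiv:1510.00131.

\bibitem[H]{H} G. Henniart, \emph{La conjecture de Langlands locale pour $\mathrm{GL}(3)$}, M\'em. Soc. Math. France 11--12 (1983).

\bibitem[HL]{HL} G. Henniart and L. Lomel\'i, \emph{Uniqueness of Rankin--Selberg products}, J. Number Theory 133 (2013), 4024--4035; arXiv:1305.5452.

\bibitem[L]{L} L. Lomel\'i, \emph{The Langlands--Shahidi method over function fields}, arXiv:1507.03625.

\bibitem[MP]{MP} A. Moy and G. Prasad, \emph{Jacquet functors and unrefined minimal $K$-types}, Comment. Math. Helv. 71 (1996), 98--121.

\bibitem[PSP]{PSP} D. Prasad and R. Schulze-Pillot, \emph{Generalised form of a conjecture of Jacquet and a local consequence}, J. Reine Angew. Math. 616 (2008), 219--236.

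\bibitem[Sh]{Sh} F. Shahidi, \emph{A proof of Langlands' conjecture on Plancherel measures; complementary series for $p$-adic groups}, Ann. of Math. 132 (1990), 273--330.

\bibitem[T]{T} J. Tits, \emph{Reductive groups over local fields}, Proc. Sympos. Pure Math. 33, Part 1, Amer. Math. Soc., 1979, 29--69.

\bibitem[V]{V} M.-F. Vign\'eras, \emph{Correspondances entre repr\'esentations automorphes de $\mathrm{GL}(2)$ sur une extension quadratique de $\mathrm{GSp}(4)$ sur $\mathbb Q$, conjecture locale de Langlands pour $\mathrm{GSp}(4)$}, Contemp. Math. 53, Amer. Math. Soc., 1986, 463--527.

\end{thebibliography}

\end{document}
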